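\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem*{conv*}{Conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\It}{\mathcal{I}t}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\pinch}[1]{\mathrm{Pinch}_{#1}}

\begin{document}

\title[A Thom form for the Chen model and the surface product]{A Thom form for the Chen model\\ and the surface product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginot, Tradler and Zeinalian proved that, for a closed $2$-connected manifold, iterated integrals identify the surface product with the cup product in higher Hochschild cohomology. We give a direct proof of this theorem. A Thom form turns each cycle of maps into an explicit Hochschild cocycle with values in differential forms. The comparison of the two products then reduces to cutting a simplex into prisms, by one computation for all genera. We include a proof that the Hochschild complex is a model for the mapping space.

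\bigskip

\noindent{\sc R\'esum\'e.} Nous donnons une preuve directe du th\'eor\`eme de Ginot, Tradler et Zeinalian qui identifie le produit surfacique au cup-produit en cohomologie de Hochschild sup\'erieure. Une forme de Thom associe \`a tout cycle d'applications un cocycle de Hochschild explicite. La comparaison des deux produits se ram\`ene alors, en tout genre, au d\'ecoupage d'un simplexe en prismes.
\end{abstract}

\maketitle

\section{Introduction}

An iterated integral along a loop is an integral over the simplex of times $0\le t_1\le\dots\le t_n\le 1$. If the loop is the composite of two loops, it is natural to ask how many of these times come before $1/2$. The answer cuts the simplex into prisms $P_{k,l}\cong\Delta^k\times\Delta^l$ with $k+l=n$, drawn here for $n=2$.
\[
\setlength{\unitlength}{1pt}
\begin{picture}(100,100)
\put(0,0){\line(0,1){100}}\put(0,100){\line(1,0){100}}\put(0,0){\line(1,1){100}}
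\put(0,50){\line(1,0){50}}\put(50,50){\line(0,1){50}}
\put(6,34){$P_{2,0}$}\put(16,72){$P_{1,1}$}\put(56,84){$P_{0,2}$}
\end{picture}
\]
On each prism the integral is a product of two integrals. This is Chen's composition formula \cite{C}, and it has the same shape as the formula for the cup product of Hochschild cochains. To deduce from it that the cup product models the loop product of \cite{CS}, one obstacle has to be removed. Let $\Omega$ be the algebra of forms on a closed oriented manifold $M$. Integration over a cycle of loops gives a Hochschild cochain with values in the dual $\Omega^*$, while the cup product needs values in $\Omega$.

The same obstacle appears for surfaces. In \cite{GTZ}, Ginot, Tradler and Zeinalian extend iterated integrals to Pirashvili's higher Hochschild complexes \cite{P}. They define a surface product $\uplus$ and a cup product $\cup$ for the surfaces $\Sigma^g$ of all genera. Their central result, \cite[Theorem 3.4.2]{GTZ}, is that for $2$-connected $M$ iterated integrals induce an isomorphism of algebras
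\[
\Big(\bigoplus_{g\ge0}\mathbb H_\bullet(\Map(\Sigma^g,M)),\uplus\Big)\longrightarrow
\Big(\bigoplus_{g\ge0}HH^{-\bullet}_{\Sigma^g}(\Omega,\Omega),\cup\Big).
\]
Their proof follows \cite{FT}. It replaces $\Omega$ by a Poincar\'e duality algebra, which exists by a theorem of Lambrechts and Stanley \cite{LS}, and constructs semi-free models for the Umkehr and pinching maps. Genus zero needs a second argument. Bijectivity is deduced from the convergence theorem of \cite{PT}.

We prove the theorem without these tools; see Theorem~\ref{T:main}. Take a cycle $y$ of maps into $M$ and a point $q\in M$. Translate each map whose base point is close to $q$ until it is based at $q$, weight it by a Thom form of the diagonal, and integrate over $y$. Applied to iterated integrals, this gives forms in the variable $q$, that is, a Hochschild cocycle $F_y$ with values in $\Omega$. The same translation and the same Thom form also compute the Umkehr map. Multiplicativity therefore follows from the composition formula, and it holds for every closed oriented $M$. The only step that depends on the genus is the choice of a convenient pinching map in Lemma~\ref{L:pinch}.

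\smallskip

For the circle, the theorem has been treated in \cite{CJ, Mer, FTV, Fu}; see \cite{CV} for recent work on the equivariant operations. The work closest to ours is Irie's \cite{I}. He obtains $\Omega$-valued cochains by fiber integration from ``de Rham chains'' of loops, also without a connectivity assumption. Our $F_y$ is an instance of that idea. Taking the weight to be a Thom form lets us work with singular cycles, so we need neither a new chain theory nor transversality. Mapping spaces of higher dimensional sources have been studied through centralizers of $E_n$-algebra maps in \cite{GTZ2}, and through shriek maps on Gorenstein spaces in \cite{W}. Three devices used below are standard: moving a loop by a map of the target \cite{St}, the prismatic subdivision \cite{MS}, and the reparametrization of geometric realizations \cite{D}.

\smallskip

In Section~\ref{S:model} we prove that the Hochschild complex models the mapping space \cite[Proposition 2.5.3]{GTZ}. The argument is an induction on skeleta using the Eilenberg--Moore theorem, and we claim no novelty for it. It is suggested in \cite[Remark 2.5.4]{GTZ}, after \cite{GJP}, and an $E_\infty$ version of the result is in \cite{GTZ2}. In Section~\ref{S:products} we recall the two products and compare them. From \cite{GTZ} we use only definitions. The computations for symmetric algebras in its last section are not needed and are not revisited.

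\begin{conv*}\quad
\begin{itemize}
\item[-] Coefficients are real, differentials on forms and Hochschild complexes have degree $+1$, and signs follow the Koszul rule. Simplicial sets $X,Y,Z$ have finitely many non-degenerate simplices, and the same letters denote their realizations.
\item[-] $M\subset\R^N$ is a closed oriented $m$-manifold and $\Omega=\Omega^\bullet(M)$. We fix a small $\epsilon>0$. The nearest point retraction $\pi:O\to M$ of the open $\epsilon$-neighborhood of $M$ is then smooth.
\item[-] Fiber integration over a $k$-chain $P$ is normalized by $\int_P(\alpha\wedge\beta)=(\int_P\alpha)\wedge\beta$ for $\beta$ a form on the base. Thus $d\int_P=(-1)^k(\int_Pd-\int_{\partial P})$, and $\int_P\int_Q=(-1)^{kl}\int_Q\int_P$ for an $l$-chain $Q$. We omit pullbacks along projections.
\item[-] $\Delta^n=\{0=t_0\le t_1\le\dots\le t_n\le t_{n+1}=1\}$. The coface $\delta_i$ repeats $t_i$, and codegeneracies omit a coordinate. Every region of $\R^n$, such as $\Delta^n$ or $\Delta^k\times\Delta^{n-k}$, is oriented by $(-dt_n)\wedge\dots\wedge(-dt_1)$. Then $\partial\Delta^n=(-1)^{n+1}\sum(-1)^i\delta_i$ and $\int_{\Delta^k\times\Delta^l}=\int_{\Delta^k}\int_{\Delta^l}$.
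\end{itemize}
\end{conv*}

\section{The Chen model for mapping spaces}\label{S:model}

\subsection{Hochschild complexes over simplicial sets}

A map of finite sets $f:S\to S'$ induces an algebra map $f_*:\Omega^{\otimes S}\to\Omega^{\otimes S'}$, which multiplies the factors in each fiber of $f$.

\begin{defn}
The Hochschild chain complex over $Y$ is $CH^Y=\bigoplus_{n\ge0}e_n\,\Omega^{\otimes Y_n}$, where $e_n$ is a symbol of degree $-n$, with differential
\[
D(e_na)=(-1)^ne_n\,da+\sum_{i=0}^n(-1)^ie_{n-1}\,(d_i)_*a .
\]
If $Y$ is pointed, then $\Omega$ acts on the factor indexed by the base point. For an $\Omega$-module $L$, the Hochschild cochain complex is
\[
CH_Y(\Omega,L)=\operatorname{Hom}_\Omega(CH^Y,L)=\prod_{n\ge0}\operatorname{Hom}\big(e_n\Omega^{\otimes(Y_n\setminus *)},L\big).
\]
Its cohomology is written $HH^\bullet_Y(\Omega,L)$.
\end{defn}

By the Eilenberg--Zilber theorem \cite[\S1.6]{L}, the shuffle map $CH^X\otimes CH^Y\to CH^{X\sqcup Y}$ is a natural, associative and symmetric quasi-isomorphism. Followed by the fold map $Y\sqcup Y\to Y$, it makes $CH^Y$ a commutative differential graded algebra.

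\begin{lem}\label{L:PD}
The map $\mathcal P:CH_Y(\Omega,\Omega)\to CH_Y(\Omega,\Omega^*)=(CH^Y)^*$ given by $F\mapsto\int_M\circ F$ is a quasi-isomorphism of degree $-m$.
\end{lem}

\begin{proof}
By Poincar\'e duality it is a quasi-isomorphism on each factor of the product, for the internal differential. The rest of the differential raises $n$ by one. So a primitive of a cocycle in the mapping cone can be constructed one component at a time, for $n=0,1,2,\dots$.
\end{proof}

\subsection{Forms and iterated integrals on mapping spaces}

Let $\Map(Y,M)$ be the space of continuous maps, and let $M^Y$ consist of those that are smooth on each closed simplex. A plot of $M^Y$ is a family of such maps, parametrized by a manifold with corners $U$, which is smooth on $U\times\Delta^n$ for each simplex of $Y$. As in \cite{C}, a form on $M^Y$ is a compatible choice of forms on all plots, and a smooth singular simplex is a plot defined on a simplex. We write $C^\bullet_\infty$ for cochains on smooth simplices. The de Rham theorem holds with its usual proof.

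\begin{lem}\label{L:dR}
The maps $\Omega^\bullet(M^Y)\to C_\infty^\bullet(M^Y)\leftarrow C^\bullet(\Map(Y,M))$ given by integration and restriction are quasi-isomorphisms. The same holds over any open subset of $\Map(Y,M)$.
\end{lem}

\begin{proof}
Composition with $\pi$ makes such a subset a retract of an open subset of the Banach space $\Map(Y,\R^N)$, and it preserves plots. So it suffices to treat open subsets of this Banach space. The subspace $(\R^N)^Y$ is dense, because approximation by Bernstein polynomials commutes with faces and degeneracies. Hence a non-empty convex open set contracts linearly to a smooth point, and its three complexes have the cohomology of a point.

Now cover an arbitrary open set by balls, and compare \v Cech complexes as in \cite[\S\S8, 15]{BT}. Each of the three complexes is quasi-isomorphic to its \v Cech complex. For cochains this follows from subdivision. For forms it follows from smooth partitions of unity, which exist on open subsets of nuclear Fr\'echet spaces \cite[Theorem 16.10]{KM}. The space $(\R^N)^Y$ is of this kind, being closed in a finite product of spaces $C^\infty(\Delta^n)$.
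\end{proof}

This comparison respects products. Indeed, on any simplicial set, finite or not, the algebra of compatible smooth forms is joined to the cochain algebra by a natural chain of multiplicative quasi-isomorphisms, which induces integration on cohomology \cite[\S\S10--11]{FHT}. From now on, homology classes are represented by smooth cycles.

\begin{defn}
Write $[z,t]\in Y$ for the point with coordinates $t\in\Delta^n$ in the simplex $z\in Y_n$. Let $ev:\Delta^n\times M^Y\to M^{Y_n}$ be the map $(t,\gamma)\mapsto(\gamma[z,t])_{z\in Y_n}$. The iterated integral is
\[
\It:CH^Y\to\Omega^\bullet(M^Y),\qquad \It(e_na)=\int_{\Delta^n}ev^*a .
\]
\end{defn}

It is natural in $Y$, and it is a chain map by Stokes' formula. If $Y$ is pointed and $ev_0(\gamma)=\gamma(*)$, then $\It(b\cdot a)=\It(b)\wedge ev_0^*a$ for $a\in\Omega$. Following the Koszul rule, put $e_ke_l(a\otimes b)=(-1)^{l|a|}e_ka\otimes e_lb$. Fubini's theorem reads
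\begin{equation}\label{E:Fubini}
(\It\wedge\It)\big(e_ke_l(a\otimes b)\big)=\int_{\Delta^k\times\Delta^l}ev^*a\wedge ev^*b .
\end{equation}
Sorting the $k+l$ coordinates cuts $\Delta^k\times\Delta^l$ into copies of $\Delta^{k+l}$. There is one for each shuffle, it is oriented by the sign of that shuffle, and its two projections are the corresponding codegeneracies. Hence $\It$ is a map of algebras.

\subsection{The iterated integral is a quasi-isomorphism}

Let $\Br$ denote the two-sided bar construction of differential graded algebras. It preserves quasi-isomorphisms. We use the Eilenberg--Moore theorem in its classical form \cite{EM}; see also \cite[\S7]{FHT}. \emph{Let $E\to B$ be a fibration and $B'\to B$ a map, where the three spaces are simply connected with cohomology of finite type. Then the natural map
\[
\Br(C^\bullet B',C^\bullet B,C^\bullet E)\to C^\bullet(B'\times_BE)
\]
is a quasi-isomorphism, and both sides have cohomology of finite type.}

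\begin{prop}\label{P:qi}
If $\dim Y\le n$ and $M$ is $n$-connected, then $\It:CH^Y\to\Omega^\bullet(M^Y)$ is a quasi-isomorphism, and $H^\bullet(\Map(Y,M))$ has finite type.
\end{prop}

\begin{proof}
For discrete $Y$ this is the K\"unneth formula. Both sides preserve simplicial homotopy equivalences, so it also holds for disjoint unions of simplices.

We argue by induction on $n$. Write $Y=Y'\cup_{\partial K}K$, where $Y'$ is the $(n-1)$-skeleton and $K$ is a disjoint union of $n$-simplices. Since $\It$ is a natural algebra map, there is a commutative square
\[
\xymatrix{
\Br(CH^{Y'},CH^{\partial K},CH^K)\ar[r]\ar[d]&CH^Y\ar[d]^{\It}\\
\Br\big(\Omega^\bullet(M^{Y'}),\Omega^\bullet(M^{\partial K}),\Omega^\bullet(M^K)\big)\ar[r]&\Omega^\bullet(M^Y).}
\]
The left arrow is a quasi-isomorphism by induction. The spaces of maps from $Y'$, $\partial K$ and $K$ to $M$ are simply connected, because these sources have homotopy dimension less than $n$. Restriction from $K$ to $\partial K$ is a fibration. So the Eilenberg--Moore theorem and Lemma~\ref{L:dR} show that the bottom arrow is a quasi-isomorphism, and they give the finiteness.

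It remains to treat the top arrow. Applying the shuffle map in each bar degree, we may replace its source by the total complex of
\[
[k]\longmapsto\Br\big(\Omega^{\otimes Y'_k},\Omega^{\otimes\partial K_k},\Omega^{\otimes K_k}\big).
\]
For fixed $k$, the module $\Omega^{\otimes K_k}=\Omega^{\otimes\partial K_k}\otimes\Omega^{\otimes(K_k\setminus\partial K_k)}$ is free. This bar construction therefore contracts onto $\Omega^{\otimes Y'_k}\otimes\Omega^{\otimes(K_k\setminus\partial K_k)}=\Omega^{\otimes Y_k}$. Both comparisons pass to total complexes, since the filtrations by bar degree and by $k$ are bounded below and exhaustive. Thus the top arrow is a quasi-isomorphism, and so is $\It$.
\end{proof}

\section{The surface product and the Hochschild cup product}\label{S:products}

Throughout this section $X=\Sigma^g$, $Y=\Sigma^h$ and $Z=\Sigma^{g+h}$, with $g,h\ge0$.

\subsection{Simplicial surfaces and their cup product}\label{S:cup}

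Let $I$ be the simplicial interval. Thus $I_n=\{0,\dots,n+1\}$, and $[(i,j),t]=(t_i,t_j)$ in the square $I^2$. We use the pointed two-dimensional simplicial sets $\Sigma^g$ of \cite[\S3.1]{GTZ}, and need only the following features of their construction.

The sphere is $\Sigma^0=I^2/\partial I^2$. For $g\ge1$, the surface $\Sigma^g$ is a $g\times g$ array of squares with identifications on its boundary. Its top left and bottom right squares are copies of $I^2$, which we call \emph{first} and \emph{last}. The corner $(0,0)$ of the first square and the corner $(1,1)$ of the last are the base point. For $g\le1$ there is only one square. The coordinates of these squares orient $\Sigma^g$.

There are pinching maps $\pinch{g,h}:Z\to X\vee Y$. For $g,h\ge1$ they are given as pointed simplicial maps. The maps $\pinch{0,h}$ and $\pinch{g,0}$ are continuous maps that pinch off a disc at the base point \cite[\S3.2]{GTZ}. Their component in the new sphere has degree one, and their other component is homotopic to the identity.

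For a simplex $z$ of dimension $k+l$, let $z'=d_{k+1}\cdots d_{k+l}z$ be its front $k$-face and $z''=d_0^kz$ its back $l$-face.

\begin{defn}\label{D:cup}
Define pointed maps $\theta_{k,l}:Z_{k+l}\to X_k\vee Y_l$ as follows.
\begin{itemize}
\item[(a)] If $g,h\ge1$, put $w=\pinch{g,h}(z)$. Then $\theta_{k,l}z=w'$ if $w$ is in $X$, and $\theta_{k,l}z=w''$ if $w$ is in $Y$.
\item[(b)] If $g=0$, a simplex $(i,j)$ of the first square with $1\le i,j\le k$ goes to $(i,j)\in X_k$. Every other $z$ goes to $z''\in Y_l$.
\item[(c)] If $g\ge 1$ and $h=0$, a simplex $(k+i,k+j)$ of the last square with $1\le i,j\le l$ goes to $(i,j)\in Y_l$. Every other $z$ goes to $z'\in X_k$.
\end{itemize}
Since $\Omega^{\otimes(X_k\vee Y_l)}=\Omega^{\otimes X_k}\otimes_\Omega\Omega^{\otimes Y_l}$, we obtain an $\Omega$-linear map
\[
\nabla:CH^Z\to CH^X\otimes_\Omega CH^Y,\qquad\nabla(e_na)=\sum_{k+l=n}e_ke_l\,(\theta_{k,l})_*a .
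\]
The cup product of $F\in CH_X(\Omega,\Omega)$ and $G\in CH_Y(\Omega,\Omega)$ is
\[
F\cup G=(F\otimes_\Omega G)\circ\nabla=F\circ(1\otimes G)\circ\nabla .
\]
\end{defn}

This is the product of \cite{GTZ}: the map $\theta_{k,l}$ records in which slot of $F$ or $G$ each tensor factor is placed, and factors sent to the base point multiply the result. Case (a) is Definition 3.3.2 there, and cases (b) and (c) are Definition 3.3.5. That $\cup$ descends to cohomology will be recovered in Proposition~\ref{P:compose}.

\subsection{The surface product in terms of a Thom form}\label{S:thom}

Restriction to the two summands and composition with the pinching map give
\[
\Map(X,M)\times\Map(Y,M)\stackrel{\rho_{in}}\longleftarrow\Map(X\vee Y,M)\stackrel{\rho_{out}}\longrightarrow\Map(Z,M).
\]
The set $W=\{(\alpha,\beta):|\alpha(*)-\beta(*)|<\epsilon\}$ is a tubular neighborhood of $\rho_{in}$. It is the preimage of the tubular neighborhood $\{|q-q'|<\epsilon\}$ of the diagonal in $M\times M$, and its Thom class is pulled back from there. The Umkehr map $(\rho_{in})_!$ is the cap product with this class, followed by the projection of $W$ to $\Map(X\vee Y,M)$.

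\begin{defn}
The surface product is $x\uplus y=(\rho_{out})_*(\rho_{in})_!(x\otimes y)$. It has degree zero on $\mathbb H_\bullet=H_{\bullet+m}$.
\end{defn}

Let us write this with forms. Choose a Thom form $\tau(q,q')$, that is, a closed $m$-form on $M\times M$ with compact support in $\{|q-q'|<\epsilon\}$ whose integral over $q$ equals $1$ \cite[\S6]{BT}. For $q\in M$ and $\beta:Y\to M$ with $|q-\beta(*)|<\epsilon$, define the translate
\[
\kappa(q,\beta)=\pi\circ\big(\beta+q-\beta(*)\big):Y\to M .
\]
It sends the base point to $q$, and it equals $\beta$ if $\beta(*)=q$. Hence
\[
r(\alpha,\beta)=\big(\alpha,\kappa(\alpha(*),\beta)\big)
\]
is a retraction of $W$ onto $\Map(X\vee Y,M)$ which preserves plots. Like any retraction, it is homotopic to the projection. For cycles $x$ and $y$, with $y$ of dimension $j$, and for a closed form $\omega$ on $M^{X\vee Y}$, we thus have
\begin{equation}\label{E:umkehr}
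\int_{(\rho_{in})_!(x\otimes y)}\omega=(-1)^{jm}\int_x\int_y\tau(\alpha(*),\beta(*))\wedge r^*\omega .
\end{equation}
Here and below, a product with $\tau$ is extended by zero.

\begin{remk}
The Umkehr map involves a sign convention depending only on degrees, which is left implicit in \cite{GTZ}. Formula \eqref{E:umkehr} fixes it so that the intersection product of $M$ is Poincar\'e dual to the wedge product.
\end{remk}

\subsection{Identification of the two products}

A cycle $y$ in $M^Y$ defines the cocycle $b\mapsto\int_y\It(b)$ in $(CH^Y)^*$. By Lemma~\ref{L:PD} we may apply $\mathcal P^{-1}$ to its class. The result is the \emph{dualized iterated integral} $\It^\Sigma(y)\in HH^\bullet_Y(\Omega,\Omega)$. In other words, a cocycle $F$ represents $\It^\Sigma(y)$ if and only if
\begin{equation}\label{E:rep}
\int_MF(b)=\int_y\It(b)\qquad\text{for all cycles }b\in CH^Y .
\end{equation}

\begin{thm}\label{T:main}
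For every closed oriented manifold $M$, the map
\[
\It^\Sigma:\Big(\bigoplus_{g\ge0}\mathbb H_\bullet(\Map(\Sigma^g,M)),\uplus\Big)\longrightarrow
\Big(\bigoplus_{g\ge0}HH^{-\bullet}_{\Sigma^g}(\Omega,\Omega),\cup\Big)
\]
preserves products and units. If $M$ is $2$-connected, it is an isomorphism of algebras.
\end{thm}

\subsection{Proof of Theorem~\ref{T:main}}

\subsubsection{The cocycle of a cycle}

For a $j$-cycle $y$ in $M^Y$ and $b\in CH^Y$, define a form in the variable $q\in M$ by
\begin{equation}\label{E:F}
F_y(b)=(-1)^{jm}\int_y\tau(q,\beta(*))\wedge\kappa^*\It(b).
\end{equation}

\begin{lem}\label{L:F}
The map $F_y$ is a cocycle of degree $m-j$ in $CH_Y(\Omega,\Omega)$, and it represents $\It^\Sigma(y)$.
\end{lem}

\begin{proof}
Since $\kappa(q,\beta)$ is based at $q$, we have $F_y(b\cdot a)=F_y(b)\wedge a$ for $a\in\Omega$. Since $y$ and $\tau$ are closed, Stokes' formula gives $dF_y=(-1)^{m-j}F_yD$.

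Now let $b$ be a cycle. The maps $\pi\circ(\beta+s(q-\beta(*)))$, for $0\le s\le 1$, form a smooth homotopy from the projection $(q,\beta)\mapsto\beta$ to $\kappa$. So $\kappa^*\It(b)-\It(b)=d\eta$ on the domain of $\kappa$, and $\tau\wedge d\eta=\pm d(\tau\wedge\eta)$ is exact on all of $M\times M^Y$. Therefore
\[
\int_MF_y(b)=\int_y\int_M\tau\wedge\kappa^*\It(b)=\int_y\int_M\tau\wedge\It(b)=\int_y\It(b).\qedhere
\]
\end{proof}

\subsubsection{The composition formula}

Choose a smooth $\lambda:[0,1]\to[0,1]$ with $\lambda(0)=0$, with positive derivative on $[0,\frac13)$, and equal to $1$ on $[\frac13,1]$. Put $\mu(t)=1-\lambda(1-t)$. The simplex $\Delta^n$ is the union of the prisms $P_{k,l}=\{t_k\le\frac12\le t_{k+1}\}$, for $k+l=n$. Define
\[
\phi_{k,l}:P_{k,l}\to\Delta^k\times\Delta^l,\qquad t\mapsto(\lambda t_1,\dots,\lambda t_k;\ \mu t_{k+1},\dots,\mu t_n).
\]
For $w\in X_k\vee Y_l$ and $u=(u_1,u_2)\in\Delta^k\times\Delta^l$, let $[w,u]\in X\vee Y$ mean $[w,u_1]$ if $w\in X_k$, and $[w,u_2]$ if $w\in Y_l$.

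\begin{lem}\label{L:pinch}
The map $\pinch{g,h}$ is homotopic to a map $p$ satisfying
\begin{equation}\label{E:p}
p[z,t]=[\theta_{k,l}z,\ \phi_{k,l}t]\qquad\text{for all }z\in Z_{k+l},\ t\in P_{k,l}.
\end{equation}
\end{lem}

\begin{proof}
Applying $\lambda$ or $\mu$ to all coordinates commutes with cofaces and codegeneracies. This defines based self-maps $\lambda,\mu$ of any realization, and linear interpolation makes them homotopic to the identity. For $t\in P_{k,l}$ and $\phi_{k,l}t=(u_1,u_2)$, we have
\[
\lambda[z,t]=[z,(u_1,1,\dots,1)]=[z',u_1],\qquad\mu[z,t]=[z,(0,\dots,0,u_2)]=[z'',u_2].
\]
In case (a) of Definition~\ref{D:cup} we can therefore take $p=(\lambda\vee\mu)\circ\pinch{g,h}$.

In case (b), let $Q=(0,\frac12)^2$ in the first square. Put $p(v_1,v_2)=(\lambda v_1,\lambda v_2)\in X=\Sigma^0$ on $Q$, and $p=\mu$, with values in $Y$, outside $Q$. Both rules send $\partial Q$ to the base point, so $p$ is continuous. For $t$ interior to $P_{k,l}$, the point $[z,t]$ lies in $Q$ exactly when $z$ is a simplex $(i,j)$ of the first square with $1\le i,j\le k$. This gives \eqref{E:p} on the interior of the prism, and hence on the whole prism. Case (c) is the same, with $Q=(\frac12,1)^2$ in the last square and with $\lambda$ and $\mu$ exchanged.

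In these two cases $p$ has degree one on the new sphere, and its other component, $\mu$ or $\lambda$, is homotopic to the identity. These properties determine its homotopy class. For $Z=\Sigma^0$ this holds because $\pi_2(S^2\vee S^2)=\Z^2$. Otherwise put $\Gamma=\pi_1Z$, so that $\pi_2(S^2\vee Z)=\Z[\Gamma]$. Two such maps agree on $\Gamma$, so we may assume that they agree on the $1$-skeleton. The obstruction to a homotopy then lies in $H^2(Z;\Z[\Gamma])\cong H_0(Z;\Z[\Gamma])=\Z$. The augmentation maps this group isomorphically to $H^2(Z;\Z)$, and sends the obstruction to the difference of the degrees, which is zero.
\end{proof}

We may thus take $\rho_{out}(\gamma)=\gamma\circ p$. This map preserves plots. Indeed, by \eqref{E:p}, $\gamma(p[z,t])$ is smooth on each prism, and near a wall it is independent of the coordinates close to $\frac12$.

\begin{prop}\label{P:compose}
The map $\nabla$ is a chain map, and $\rho_{out}^*\circ\It=(\It\wedge\It)\circ\nabla$.
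\end{prop}

\begin{proof}
Take $t\in P_{k,l}$ such that $u=\phi_{k,l}t$ is interior, so that $w\mapsto[w,u]$ is injective. Let $z\in Z_{k+l+1}$. Applying \eqref{E:p} to both sides of $[d_iz,t]=[z,\delta_it]$ gives
\[
\theta_{k,l}\,d_i=\begin{cases}(d_i\vee1)\,\theta_{k+1,l}&\text{if }i\le k,\\(1\vee d_{i-k})\,\theta_{k,l+1}&\text{if }i>k.\end{cases}
\]
Inserting $\frac12$ after $t_k$ gives a point of $P_{k+1,l}\cap P_{k,l+1}$. At this point \eqref{E:p} gives
\[
(d_{k+1}\vee1)\,\theta_{k+1,l}=(1\vee d_0)\,\theta_{k,l+1}.
\]
The first identities match the terms of $\nabla D$ in bidegree $(k,l)$ with all but two terms of $D\nabla$. Those two have signs $(-1)^{k+1}$ and $(-1)^k$, and they cancel by the last identity.

Now let $a\in\Omega^{\otimes Z_n}$. By \eqref{E:p}, the restriction of $\rho_{out}^*ev^*a$ to $P_{k,l}\times M^{X\vee Y}$ is $\phi_{k,l}^*ev^*(\theta_{k,l})_*a$, where the second $ev$ is $(u,\gamma)\mapsto(\gamma[w,u])_{w}$. The map $\phi_{k,l}$ is an orientation preserving diffeomorphism over the interior of $\Delta^k\times\Delta^l$, and its Jacobian vanishes almost everywhere else. Hence
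\[
\rho_{out}^*\It(e_na)=\sum_{k+l=n}\int_{\Delta^k\times\Delta^l}ev^*(\theta_{k,l})_*a .
\]
By \eqref{E:Fubini}, this is $(\It\wedge\It)\nabla(e_na)$.
\end{proof}

\subsubsection{End of the proof}

Let $x$ and $y$ be cycles in $M^X$ and $M^Y$, with $y$ of dimension $j$. The retraction $r$ leaves $\alpha$ fixed and translates $\beta$ to $q=\alpha(*)$. So for $b\in CH^X$ and $b'\in CH^Y$, definition \eqref{E:F} gives the following equality of forms on $M^X$:
\begin{equation}\label{E:key}
\begin{split}
(-1)^{jm}\int_y\tau\wedge r^*\big(\It(b)\wedge\It(b')\big)&=(-1)^{(m-j)|b|}\,\It(b)\wedge ev_0^*F_y(b')\\
&=\It\big((1\otimes F_y)(b\otimes b')\big).
\end{split}
\end{equation}
Let $c\in CH^Z$ be a cycle. Then $(1\otimes F_y)\nabla c$ is a cycle of $CH^X$, and
\begin{align*}
\int_{x\uplus y}\It(c)
&=(-1)^{jm}\int_x\int_y\tau\wedge r^*(\It\wedge\It)(\nabla c)&&\text{by \eqref{E:umkehr} and Proposition~\ref{P:compose}}\\
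&=\int_x\It\big((1\otimes F_y)\nabla c\big)&&\text{by \eqref{E:key}}\\
&=\int_MF_x\big((1\otimes F_y)\nabla c\big)&&\text{by Lemma~\ref{L:F}}\\
&=\int_M(F_x\cup F_y)(c).
\end{align*}
By \eqref{E:rep}, this says that $\It^\Sigma(x\uplus y)=\It^\Sigma(x)\cup\It^\Sigma(y)$.

The unit of $\uplus$ is the cycle $[M]$ of constant spheres. On constant maps, $\It(e_na)$ is $a$ for $n=0$ and vanishes for $n>0$. So $\It^\Sigma[M]$ is the class of the cochain $1\in\Omega$, which is the unit of $\cup$.

Finally, let $M$ be $2$-connected. By Lemma~\ref{L:dR} and Proposition~\ref{P:qi}, the pairing $(y,b)\mapsto\int_y\It(b)$ between $H_j(\Map(\Sigma^g,M))$ and $H^j(CH^{\Sigma^g})$ is a perfect pairing of finite dimensional spaces. With Lemma~\ref{L:PD}, this shows that $\It^\Sigma$ is bijective. \hfill$\Box$

\end{document}
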